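# On the Reflection Positivity of Filtered Lévy White Noises

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reflection positivity is the property that turns a random field on $\mathbb R^d$ into a quantum theory with a Hilbert space of states. Filtering a Lévy white noise by a convolution kernel gives explicit non-Gaussian Euclidean fields in every dimension. Whether they can be reflection positive is a question that Albeverio, Gottschalk and Wu answered only in part in 1996. We show that this happens only in a trivial way. For a scalar noise and an arbitrary kernel, a reflection-invariant field is reflection positive if and only if its Gaussian part is and the jumps of the noise do not propagate in time. The same criterion holds for vector noises under a rank condition that covers elliptic systems and field strengths. No moment is assumed, the jumps may be arbitrarily weak, and any independent stationary Gaussian field may be added. The proof rests on the continuity, for convergence in measure, of a second difference of the generalized Lévy exponent.

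**Keywords.** Characteristic functional - Reflection positivity - Lévy white noise - Euclidean random field.

**Mathematics Subject Classification.** 60G20 - 60H40 - 81T08.

## 1 Introduction

### 1.1 Presentation of the Problem

The innovation model describes a random field $s$ on $\mathbb R^d$ as a solution of $\mathrm Ls=w$, where $w$ is a Lévy white noise. If the inverse of $\mathrm L$ is a convolution, then $s=G*w$ is the sum of a Gaussian field and of translates of the kernel $G$, one for each jump of $w$. Fageot, Amini and Unser [FAU14] construct such processes from their characteristic functional, for noises that need not have a mean.

The same fields have been proposed as Euclidean quantum fields, starting with Albeverio and Høegh-Krohn [AH86]. Albeverio, Gottschalk and Wu [AGW96] studied
$$s=(-\Delta+m^2)^{-\alpha}w \tag{1}$$
and continued its moments analytically to Minkowski space. The resulting distributions are invariant and local, and they have the spectral and cluster properties. Covariant systems of equations are treated in [BGL98]. The missing axiom is positivity, whose Euclidean form is the *reflection positivity* of Osterwalder and Schrader [OS73]. A non-Gaussian field (1) with this property would give a non-Gaussian Wightman theory in four dimensions.

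For a noise with finite moments, the covariance of (1) rules out $\alpha>1/2$, and the Jost–Schroer theorem [SW64] rules out $\alpha=1/2$. For $\alpha<1/2$, the covariance is that of a generalized free field and gives no obstruction. The paper [AGW96] contains a partial negative result. Later work has used an indefinite metric [AGW97] or, recently, relaxed axioms [AKYY26]. To our knowledge, the following question has remained open.

*Can a non-Gaussian filtered Lévy noise be reflection positive in a nontrivial way?*

### 1.2 Contributions

We answer this question in the negative. There are three parts to the work.

**a) A necessary and sufficient condition**

We consider $s=s_0+G*w$, where $s_0$ is an independent stationary Gaussian field. Theorem 1 says that $s$ is reflection positive exactly when its Gaussian part is, and each jump of $w$ affects $s$ at a single time. The jumps then drop out of the Osterwalder–Schrader scalar product. For a scalar noise, the kernel is arbitrary.

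**b) Extension of positivity by continuity**

Our method comes from [FAU14]. There, increments of the Lévy exponent are written as products of sines. This gives the continuity of the characteristic functional on $L^p$, including $p<1$, and positive-definiteness then extends by density [FAU14, Lemma 2, Propositions 2 and 4].

We take this argument to the endpoint $p=0$. Reflection positivity implies an inequality for a second difference of the exponent, and this second difference is continuous for convergence in measure (Lemma 1). In so weak a topology, the filtered test functions that occur in the inequality are dense among all measurable functions on a half-space (Proposition 2). The inequality can therefore be localized at will. Once localized, it forces the response to a jump to be a bounded entire function of time, unless that response is instantaneous (Proposition 3).

**c) Application to specific models**

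No field (1) with jumps is reflection positive, whatever $d$, $\alpha$ and the noise. The same holds for elliptic systems and for field strengths driven by Lévy currents (Corollary 1). We classify the isotropic scalar case (Corollary 2). For the models just listed, we also show that positivity fails on the moments of order at most four, whenever these exist (Proposition 4).

### 1.3 Outline

Section 2 contains the definitions. In Section 3.1, we state the criterion and deduce it from results on continuity (Section 3.2), density (Section 3.3) and analyticity (Section 3.4). Section 4 gives the applications.

## 2 Filtered Noises and Reflection Positivity

### 2.1 Definition of the Fields

Let $d\ge1$. We write $x=(t,\mathbf x)$ for points and $k=(k_0,\mathbf k)$ for frequencies. We set $e=(1,\mathbf 0)$, $\theta(t,\mathbf x)=(-t,\mathbf x)$ and $\mathbb R^d_+=\{t>0\}$. The space $\mathcal D$ consists of the smooth compactly supported functions with values in $\mathbb R^M$, and $\mathcal D_+$ of those supported in $\mathbb R^d_+$. Time shifts are denoted by $\varphi_\tau=\varphi(\cdot-\tau e)$.

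A model has three ingredients.

- A Lévy exponent on $\mathbb R^N$, with Lévy measure $V$ on $\mathbb R^N\setminus\{0\}$:
$$f(\omega)=i\mu\cdot\omega+\int\big(e^{ia\cdot\omega}-1-i\,a\cdot\omega\,1_{|a|<1}\big)V(da).$$
- A real $M\times N$ matrix $G$ of tempered distributions, with the associated operator
$$\mathrm T\varphi(y)=\int G(x-y)^{\mathsf T}\varphi(x)\,dx .$$
- The covariance $Q$ of a stationary Gaussian field, that is, a continuous, symmetric, nonnegative and shift-invariant bilinear form on $\mathcal D$. Any Gaussian component of the noise is included in $Q$.

We always assume that $\mathrm T\varphi\in L^2$ and $f(\mathrm T\varphi)\in L^1$ for all $\varphi\in\mathcal D$. In particular, $\widehat G$ is a locally square-integrable function.

**Definition 1.** A *filtered noise* is a generalized stochastic process $s$ with characteristic functional
$$\widehat{\mathscr P}_s(\varphi)=\exp\Big(-\tfrac12Q(\varphi,\varphi)+\int_{\mathbb R^d}f(\mathrm T\varphi(y))\,dy\Big).$$
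For $a\in\mathbb R^N$, the distribution $Ga$ is called the *profile* of $a$.

Sufficient conditions for existence are given in [FAU14, Theorem 5]. A jump of value $a$ at the point $y$ adds $G(\cdot-y)a$ to the field, and $a\cdot\mathrm T\varphi(y)=\langle G(\cdot-y)a,\varphi\rangle$. We mostly work with
$$\Phi(\varphi)=-\log|\widehat{\mathscr P}_s(\varphi)|=\tfrac12Q(\varphi,\varphi)+\iint\big(1-\cos(a\cdot\mathrm T\varphi(y))\big)V(da)\,dy .$$

We will use the following standard fact twice.

**(F)** If a tempered distribution $p$ is supported in $\{t=0\}$, then $t^np=0$ for some $n$. If moreover $\widehat p$ is locally integrable, then $\widehat p(\cdot,\mathbf k)$ is a polynomial for almost every $\mathbf k$.

### 2.2 Reflection Positivity

Fix an orthogonal involution $R$ of $\mathbb R^M$, which describes how the components of the field behave under reflection. Set $\Theta\varphi=R\,\varphi\circ\theta$, and use the same formula for distributions.

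**Definition 2.** The process $s$ is *reflection positive* if its law is $\Theta$-invariant and, for all $\varphi_1,\dots,\varphi_n\in\mathcal D_+$, the matrix $\big(\widehat{\mathscr P}_s(\varphi_j-\Theta\varphi_l)\big)_{j,l}$ is Hermitian and positive semidefinite.

For $n=2$, the sign of the determinant gives
$$\Phi(\varphi_1-\Theta\varphi_2)+\Phi(\varphi_2-\Theta\varphi_1)\ \ge\ \Phi(\varphi_1-\Theta\varphi_1)+\Phi(\varphi_2-\Theta\varphi_2). \tag{2}$$
This Schwarz inequality is the only positivity that we shall use.

**Definition 3.** The kernel $G$ is *covariant* if $\Theta(Ga)=GJa$ for all $a$, where $J$ is an orthogonal involution of $\mathbb R^N$. It has the *principal symbol* $\sigma$, of order $r\in\mathbb R$, if $\sigma$ is continuous on $\mathbb R^d\setminus\{0\}$ and $\lambda^{-r}\widehat G(\lambda k)\to\sigma(k)$ locally uniformly there as $\lambda\to\infty$. The symbol is *separating* if $a=0$ is the only vector of $\mathbb R^N$ with $\sigma(k)a=0$ for all $k\neq0$.

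For a covariant kernel, we have $\mathrm T\Theta=\vartheta\mathrm T$, where $\vartheta u(y)=Ju(\theta y)$.

## 3 A Criterion for Reflection Positivity

### 3.1 The Main Theorem

We assume one of the following two conditions.

- **(I)** The matrix $\widehat G(k)$ is injective for all $k$ in a set of positive measure.
- **(II)** The kernel is covariant and has a separating principal symbol.

If $N=1$, every nonzero kernel satisfies (I).

**Theorem 1 (Reflection positivity of filtered noises).** *Let $s$ be a filtered noise with a $\Theta$-invariant law, and assume (I) or (II). Then $s$ is reflection positive if and only if*

*(a) $Q(\varphi,\Theta\varphi)\ge0$ for all $\varphi\in\mathcal D_+$, and*

*(b) for every $a\in\operatorname{supp}V$, the profile $Ga$ is supported in a hyperplane $\{t=\mathrm{const}\}$.*

*Proof.* Suppose that $s$ is reflection positive and that $V\ne0$. Then (2) holds. Under (I), Lemma 2 lets us assume that $G$ is covariant: it changes neither $\Phi$ nor, up to translations, the profiles. Under either condition, Proposition 2 provides the density required in Proposition 1. That proposition bounds each profile by a shift-invariant form, and Proposition 3 deduces (b) from this bound.

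Now assume (b), and let $\varphi,\psi\in\mathcal D_+$. For every $y$ and every $a\in\operatorname{supp}V$, at least one of $a\cdot\mathrm T\varphi(y)$ and $a\cdot\mathrm T\Theta\psi(y)$ vanishes. Hence $f(\mathrm T\varphi-\mathrm T\Theta\psi)=f(\mathrm T\varphi)+f(-\mathrm T\Theta\psi)$. By the invariance of the law,
$$\widehat{\mathscr P}_s(\varphi-\Theta\psi)=\widehat{\mathscr P}_s(\varphi)\,\overline{\widehat{\mathscr P}_s(\psi)}\;e^{Q(\varphi,\Theta\psi)}. \tag{3}$$
Since $\Phi(\varphi-\Theta\psi)=\Phi(\psi-\Theta\varphi)$, the form $Q(\varphi,\Theta\psi)$ is symmetric on $\mathcal D_+$. If $s$ is reflection positive, then (2) with $\varphi_2=0$ and (3) give (a). Conversely, (a), (3) and the Schur product theorem give reflection positivity. ∎

**Comparison with other positivity tests.**

- If all the convolution powers of the law of $s$ were reflection positive, the exponent itself would be conditionally positive. A single power gives much less information, especially when the field is nearly Gaussian. Inequality (2) avoids this difficulty, because it is unchanged when $\Phi$ is multiplied by a positive constant.
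- The theorem uses no moments. It applies to stable noises of every index.
- Infinite divisibility alone is no obstruction. The M/M/∞ queue is a reversible Markov process, hence reflection positive. It is also a Poisson superposition of indicator functions of intervals, but these profiles span an infinite-dimensional space. See [LJ26] for the case of loop soups.
- We do not know whether the theorem holds for matrix kernels that satisfy neither (I) nor (II).

### 3.2 Continuity for Convergence in Measure

In this section, $G$ is covariant and $\widetilde V=V+J_*V$. For $u=\mathrm T\varphi$ and a measurable function $h:\mathbb R^d_+\to\mathbb R^N$, we define
$$\Lambda(h,u)=\int_{\mathbb R^d_+}\int\cos(a\cdot h(y))\,\sin(a\cdot u(y))\,\sin(a\cdot\vartheta u(y))\,\widetilde V(da)\,dy .$$

**Lemma 1 (Control of the second difference).** *The integral $\Lambda(h,u)$ converges absolutely, and $\Lambda(h_n,u)\to\Lambda(h,u)$ whenever $h_n\to h$ almost everywhere. If (2) holds, then*
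$$Q(\varphi,\Theta\varphi)+\Lambda(h,\mathrm T\varphi)\ge0 \tag{4}$$
*for all $\varphi\in\mathcal D_+$ and all $h=\mathrm T(\psi-\Theta\psi)$ with $\psi\in\mathcal D_+$.*

*Proof.* The product of the two sines takes the same value at $(a,\theta y)$ and at $(Ja,y)$. Using $4|\sin\alpha\sin\beta|\le(1-\cos2\alpha)+(1-\cos2\beta)$, we get
$$\int_{\mathbb R^d_+}\!\int|\sin(a\cdot u)\sin(a\cdot\vartheta u)|\,\widetilde V(da)\,dy\le\tfrac14\big(\Phi(2\varphi)+\Phi(2\Theta\varphi)\big).$$
This bound does not involve $h$, so the first two claims follow by dominated convergence.

Apply (2) with $\varphi_1=\psi+\varphi$ and $\varphi_2=\psi-\varphi$. With $\chi=\psi-\Theta\psi$, it reads
$$\sum_\pm\Phi\big(\chi\pm(\varphi+\Theta\varphi)\big)-\sum_\pm\Phi\big(\chi\pm(\varphi-\Theta\varphi)\big)\ge0 .$$
The quadratic part of $\Phi$ contributes $4Q(\varphi,\Theta\varphi)$. For the other part, we use
$$\sum_\pm\cos\big(\gamma\pm(\alpha-\beta)\big)-\sum_\pm\cos\big(\gamma\pm(\alpha+\beta)\big)=4\cos\gamma\sin\alpha\sin\beta ,$$
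with $\gamma=a\cdot h$, $\alpha=a\cdot u$ and $\beta=a\cdot\vartheta u$. Since $\vartheta h=-h$, the right-hand side again takes the same value at $(a,\theta y)$ and at $(Ja,y)$. Its integral against $V(da)\,dy$ over the whole space is therefore $4\Lambda(h,u)$. ∎

**Proposition 1 (Domination of the profiles).** *Assume (2). Assume also that every measurable $h:\mathbb R^d_+\to\mathbb R^N$ is an almost-everywhere limit of functions $\mathrm T(\psi_n-\Theta\psi_n)$ with $\psi_n\in\mathcal D_+$. Then there is a symmetric matrix $A$ with the following property. Set*
$$Q_*(\varphi,\psi)=Q(\varphi,\psi)+\tfrac12\int_{\mathbb R^d}\mathrm T\varphi\cdot A\,\mathrm T\psi\,dy .$$
*For each $a\in\operatorname{supp}V$, there is a constant $C>0$ such that*
$$\int_{\mathbb R^d}|a\cdot\mathrm T\varphi(y)|\,|a\cdot\mathrm T\Theta\varphi(y)|\,dy\le C\,Q_*(\varphi,\Theta\varphi),\qquad\varphi\in\mathcal D_+ . \tag{5}$$

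*Proof.* We proceed in three steps.

(1) *Reduction to quadratic forms.* By Lemma 1, inequality (4) holds for every measurable $h$. Replace $h$ by $h+Z$, where $Z$ is a standard Gaussian vector of $\mathbb R^N$, and take the expectation. This multiplies the integrand of $\Lambda$ by $e^{-|a|^2/2}$.

Next, replace $\varphi$ by $\varepsilon\varphi$, divide by $\varepsilon^2$, and let $\varepsilon\to0$. The integrand is dominated by $|a|^2e^{-|a|^2/2}|u|\,|\vartheta u|$, which is integrable. We obtain
$$Q(\varphi,\Theta\varphi)+\int_{\mathbb R^d_+}u\cdot W(h(y))\,\vartheta u\,dy\ge0, \tag{6}$$
where
$$W(b)=\int aa^{\mathsf T}e^{-|a|^2/2}\cos(a\cdot b)\,\widetilde V(da).$$
Let $\mathcal W$ be the closed convex hull of the matrices $W(b)$, $b\in\mathbb R^N$. Take $h$ constant on each piece of a finite measurable partition and average over the constants. This shows that (6) remains true when $W(h(y))$ is replaced by any measurable function with finitely many values in $\mathcal W$.

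(2) *Choice of $A$.* The average of $W(b)$ over a centered Gaussian vector $b$ with covariance $\lambda\,\mathrm{Id}$ tends to $0$ as $\lambda\to\infty$. Hence $0\in\mathcal W$, and the affine hull of $\mathcal W$ is its linear span.

Let $S$ be a symmetric matrix orthogonal to this span. The finite signed measure $(a\cdot Sa)\,e^{-|a|^2/2}\,\widetilde V(da)$ has a vanishing cosine transform, so its symmetrization is zero. As $a\cdot Sa$ is even and continuous, it vanishes on $\operatorname{supp}\widetilde V$. The span of $\mathcal W$ therefore contains $aa^{\mathsf T}$ for each $a\in\operatorname{supp}\widetilde V$.

Choose $A$ in the relative interior of $\mathcal W$. Since $JW(b)J=W(Jb)$, we may replace $A$ by $(A+JAJ)/2$ and assume that $JAJ=A$. For each $a\in\operatorname{supp}\widetilde V$, there is $c>0$ such that $A\pm c\,aa^{\mathsf T}\in\mathcal W$.

(3) *Localization.* In (6), use the weight $A-c\,aa^{\mathsf T}$ where $(a\cdot u)(a\cdot\vartheta u)\ge0$, and the weight $A+c\,aa^{\mathsf T}$ elsewhere. This gives
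$$c\int_{\mathbb R^d_+}|a\cdot u|\,|a\cdot\vartheta u|\,dy\le Q(\varphi,\Theta\varphi)+\int_{\mathbb R^d_+}u\cdot A\,\vartheta u\,dy=Q_*(\varphi,\Theta\varphi).$$
The last equality holds because $JAJ=A$ makes $u\cdot A\vartheta u$ even in $t$. The same inequality for $Ja$ controls the integral over $\{t<0\}$, and (5) follows. ∎

### 3.3 Density of the Filtered Test Functions

We first show that covariance is automatic under (I). This is a variant of the known uniqueness of non-Gaussian moving-average representations [Che92].

**Lemma 2 (Reduction to covariant kernels).** *Assume (I), $V\ne0$ and $\Phi\circ\Theta=\Phi$. There is a pair $(G',V')$ that defines the same $\Phi$ with the same $Q$, and for which $G'$ is covariant and satisfies (I). Each profile $Ga$ with $a\in\operatorname{supp}V$ is a translate of a profile $G'a'$ with $a'\in\operatorname{supp}V'$.*

*Proof.* By restricting $G$, we may assume that $\operatorname{supp}V$ spans $\mathbb R^N$. Exponential sums are analytic, so (I) implies that, for finitely many distinct points $z_j$,
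$$\sum_jG(\cdot-z_j)a_j=0\quad\Longrightarrow\quad a_j=0\ \text{ for all } j. \tag{7}$$

Let $\nu$ be the image of $V(da)\,dy$ under $(a,y)\mapsto G(\cdot-y)a$. It is carried by the $\sigma$-compact set $\Pi$ of all translates of nonzero profiles. The functional $e^{-2\Phi}$ is the characteristic functional of the difference of two independent copies of $s$. Apply the uniqueness of the Lévy–Khintchine representation [Sat99, Theorem 8.1] to the finite subfamilies of a dense sequence of test functions. It shows that the symmetrization of $\nu$ is $\Theta$-invariant. The set $\Pi$ is stable under translations and under a change of sign. Hence $\Theta(Ga)\in\Pi$ for $V$-almost every $a$.

For $z\in\mathbb R^d$, let $E_z$ be the subspace of those $a$ for which $\Theta(Ga)=G(\cdot-z)a'$ for some $a'$. By (7), the map $J_z:a\mapsto a'$ is well defined, linear and injective, and the sum of the $E_z$ is direct. Only finitely many $E_z$ are therefore nonzero. Their union carries $V$, and $\mathbb R^N=\bigoplus_zE_z$.

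Applying $\Theta$ to the defining relation gives $\Theta(GJ_za)=G(\cdot+\theta z)a$. Thus $J_z$ maps $E_z$ into $E_{-\theta z}$, and $J=\bigoplus_zJ_z$ is an involution. Define $G'a=G(\cdot+\theta z/2)a$ for $a\in E_z$, and extend linearly. For $a\in E_z$,
$$\Theta(G'a)=G(\cdot-z/2)J_za=G'Ja .$$
The matrix $\widehat{G'}$ is the product of $\widehat G$ and an invertible matrix, so (I) persists. The functional $\Phi$ is unchanged, because $V$ is carried by the union of the $E_z$ and $dy$ is shift-invariant. Finally, a linear change of coordinates in $\mathbb R^N$ makes $J$ orthogonal. ∎

**Lemma 3 (Oscillating test functions).** *Let $G$ have the principal symbol $\sigma$, of order $r$. Let $\chi\in C_c^\infty(\mathbb R^d)$, $\xi\ne0$ and $v\in\mathbb C^M$. As $\lambda\to\infty$,*
$$\mathrm T\big(\lambda^{-r}\chi\,e^{i\lambda\xi\cdot x}v\big)-\chi\,e^{i\lambda\xi\cdot y}\sigma(\xi)^*v\longrightarrow0\quad\text{in }L^2\cap L^\infty .$$

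*Proof.* The Fourier transform of the difference, evaluated at $\lambda\xi+k$, is
$$\big(\lambda^{-r}\widehat G(\lambda\xi+k)^*-\sigma(\xi)^*\big)v\,\widehat\chi(k).$$
On $\{|k|\le\lambda|\xi|/2\}$, the bracket is bounded for large $\lambda$ and tends to zero pointwise. On the complement, $\widehat\chi$ decays faster than any power, while $\widehat G$ is locally square-integrable and grows at most polynomially. The Fourier transform thus tends to zero in $L^1$ and in $L^2$. ∎

**Proposition 2 (Density).** *Let $G$ be covariant and satisfy (I) or (II). Then every measurable $h:\mathbb R^d_+\to\mathbb R^N$ is an almost-everywhere limit of functions $\mathrm T(\psi_n-\Theta\psi_n)$ with $\psi_n\in\mathcal D_+$.*

*Proof.* Let $\mathcal U$ be the space of the restrictions to $\mathbb R^d_+$ of the functions $\mathrm T(\psi-\Theta\psi)$, $\psi\in\mathcal D_+$. It suffices to prove that $\mathcal U$ is dense for convergence in measure on bounded sets.

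*Case (I).* Call *annihilator* a nonzero $g\in L^2(\mathbb R^d;\mathbb R^N)$ that has compact support in $\mathbb R^d_+$ and is orthogonal to $\mathcal U$. Its *height* is the largest time coordinate in its support. We claim that annihilators have at most $M$ distinct heights.

Let $g$ be an annihilator, and set $\tilde g=g-\vartheta g$. Then $\tilde g$ is orthogonal to $\mathrm T\psi$ for $\psi\in\mathcal D_+$. Since $\vartheta\tilde g=-\tilde g$, it is also orthogonal to $\mathrm T\Theta\psi$. Hence $G*\tilde g$ is supported in $\{t=0\}$. By (F), the product $\widehat G\,\widehat{\tilde g}$ is a polynomial in $k_0$, with values in $\mathbb C^M$, for almost every $\mathbf k$.

Suppose that $g_0,\dots,g_M$ are annihilators with heights $\eta_0<\dots<\eta_M$, and set $\eta_{-1}=0$. Let $\Omega$ be the set of those $\mathbf k$ for which $\widehat G(k_0,\mathbf k)$ is injective on a set of $k_0$ of positive measure. By (I), $\Omega$ has positive measure. (For $d=1$, there is no variable $\mathbf k$ and the argument simplifies accordingly.)

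Any $M+1$ vectors of $\mathbb C[k_0]^M$ are linearly dependent over $\mathbb C[k_0]$. For almost every $\mathbf k\in\Omega$, there are therefore polynomials $q_j$, not all zero, such that
$$\sum_jq_j(k_0)\,\widehat{\tilde g_j}(k_0,\mathbf k)=0$$
on a set of $k_0$ of positive measure. By analyticity, this holds for all $k_0$. In terms of the partial Fourier transforms in $\mathbf x$, it reads
$$\sum_jq_j(-i\partial_t)\,\tilde g_j(t,\mathbf k)=0 .$$
Let $j$ be the largest index with $q_j\neq0$. On $\{t>\eta_{j-1}\}$, the function $\tilde g_j(\cdot,\mathbf k)$ solves a nontrivial homogeneous differential equation with constant coefficients. It vanishes for large $t$, so it vanishes on this whole half-line.

The same index $j$ has this vanishing property for a set of $\mathbf k$ of positive measure. The partial Fourier transform is entire in $\mathbf k$, so $g_j=0$ on $\{t>\eta_{j-1}\}$. This contradicts $\eta_j>\eta_{j-1}$ and proves the claim.

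Let $K\subset\mathbb R^d_+$ be a compact set that avoids the finitely many hyperplanes at these heights. No annihilator is supported in $K$, so $\mathcal U$ is dense in $L^2(K;\mathbb R^N)$. Such sets exhaust $\mathbb R^d_+$ up to a null set, which proves the result.

*Case (II).* We concentrate the errors on a small set, in the spirit of Alberti's Lusin-type theorem [Alb91]. Fix a real $\chi\in C_c^\infty(\mathbb R^d_+)$, a vector $b=\sigma(\xi)^*v$, and $\varepsilon>0$. By Runge's theorem, there is a polynomial $P$ with $P(0)=0$ such that $|P-1|<\varepsilon$ on the unit circle outside an arc of length $\varepsilon$.

Apply Lemma 3 to each monomial of $P$ and take real parts. We get $\psi^\lambda\in\mathcal D_+$ with
$$\mathrm T\psi^\lambda-\chi\,\mathrm{Re}\big(P(e^{i\lambda\xi\cdot y})\,b\big)\longrightarrow0\quad\text{in }L^2(\mathbb R^d).$$
In particular, $\mathrm T\Theta\psi^\lambda=\vartheta\mathrm T\psi^\lambda$ tends to zero in $L^2(\mathbb R^d_+)$. For large $\lambda$, the set of $y\in\operatorname{supp}\chi$ for which $e^{i\lambda\xi\cdot y}$ lies in the exceptional arc has measure $O(\varepsilon)$. Hence $\chi\,\mathrm{Re}\,b$ belongs to the closure of $\mathcal U$.

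The vectors $\mathrm{Re}\,b$ span $\mathbb R^N$, because $\sigma$ is separating. The closure of $\mathcal U$ is a vector space, so it contains $C_c^\infty(\mathbb R^d_+;\mathbb R^N)$, which is dense. ∎

### 3.4 Analyticity of the Profiles

**Proposition 3 (Rigidity).** *If (5) holds for a vector $a$, then $Ga$ is supported in a hyperplane $\{t=\mathrm{const}\}$.*

*Proof.* We proceed in three steps.

(1) *The time-shift semigroup.* This is the usual Osterwalder–Schrader construction [OS73]. On $\mathcal D_+$, set
$$B(\varphi,\psi)=\tfrac12\big(Q_*(\varphi,\Theta\psi)+Q_*(\psi,\Theta\varphi)\big),\qquad\|\varphi\|^2=B(\varphi,\varphi).$$
The form $B$ is nonnegative by (5). The shift invariance of $Q_*$ gives $B(\varphi_\tau,\psi)=B(\varphi,\psi_\tau)$ for $\tau\ge0$, and this quantity is bounded and continuous in $\tau$.

In particular, $\|\varphi_\tau\|^2\le\|\varphi\|\,\|\varphi_{2\tau}\|$. Iterating this inequality yields $\|\varphi_\tau\|\le\|\varphi\|$. The shifts thus induce a continuous semigroup of self-adjoint contractions on the Hilbert space associated with $B$. The spectral theorem now gives the following statement.

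**(A)** If $\ell$ is a linear functional on $\mathcal D_+$ that is bounded for $\|\cdot\|$, then $\tau\mapsto\ell(\varphi_\tau)$ extends to a bounded holomorphic function on $\{\mathrm{Re}\,\tau>0\}$.

(2) *A local linear bound.* Define
$$\alpha_y(\varphi)=a\cdot\mathrm T\varphi(y),\qquad\beta_y(\varphi)=\alpha_y(\Theta\varphi),$$
$$\gamma_y(\varphi,\psi)=\alpha_y(\varphi)\beta_y(\psi)+\beta_y(\varphi)\alpha_y(\psi).$$
Applying (5) to $\varphi\pm\psi$ bounds $\int|\gamma_y(\varphi,\psi)|\,dy$ by $C(\|\varphi\|^2+\|\psi\|^2)$. After rescaling $\varphi$ and $\psi$ by reciprocal factors, we get
$$\int_{\mathbb R^d}|\gamma_y(\varphi,\psi)|\,dy\le2C\,\|\varphi\|\,\|\psi\|,\qquad\varphi,\psi\in\mathcal D_+ . \tag{8}$$

Suppose that the support of $Ga$ contains two points with different time coordinates. For some $y$, the support of $G(\cdot-y)a$ then meets both open half-spaces, so that $\alpha_y$ and $\beta_y$ are nonzero on $\mathcal D_+$. Choose $\psi_0\in\mathcal D_+$ with $\alpha_y(\psi_0)\beta_y(\psi_0)\ne0$. By continuity, this remains true for all $y$ in an open ball $U$. There are two cases.

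- The functionals $\alpha_{y_1}$ and $\beta_{y_1}$ are linearly independent on $\mathcal D_+$ for some $y_1\in U$. Choose $\psi_1,\psi_2\in\mathcal D_+$ on which they form an invertible $2\times2$ matrix. For $y$ near $y_1$, both $\alpha_y(\varphi)$ and $\beta_y(\varphi)$ are combinations of $\gamma_y(\varphi,\psi_1)$ and $\gamma_y(\varphi,\psi_2)$ with bounded coefficients.
- They are linearly dependent at every point of $U$. Then $\gamma_y(\varphi,\psi_0)=2\alpha_y(\varphi)\beta_y(\psi_0)=2\beta_y(\varphi)\alpha_y(\psi_0)$ on $U$.

In both cases, (8) provides a point $y_1$ and constants $\delta,C'>0$ such that
$$\int_{|y-y_1|<3\delta}\big(|\alpha_y(\varphi)|+|\beta_y(\varphi)|\big)\,dy\le C'\|\varphi\|,\qquad\varphi\in\mathcal D_+ . \tag{9}$$

(3) *Liouville's theorem.* Let $\chi\in\mathcal D$ be supported in the slab $\{|t|<\delta\}$, and let $\rho$ be a smooth scalar function supported in $\{|z|<\delta\}$. Set
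$$q(\tau)=\int\rho(z)\,\alpha_{y_1+z}(\chi_\tau)\,dz,\qquad\tau\in\mathbb R .$$
By (9), the functionals
$$\ell_+(\varphi)=\int\rho(z)\,\alpha_{y_1+z+2\delta e}(\varphi)\,dz,\qquad\ell_-(\varphi)=\int\rho(z)\,\beta_{y_1+z-2\delta e}(\varphi)\,dz$$
are bounded for $\|\cdot\|$. Both $\chi_\delta$ and $(\Theta\chi)_\delta$ belong to $\mathcal D_+$. Since $\mathrm T$ commutes with shifts,
$$q(\tau)=\ell_+\big((\chi_\delta)_{\delta+\tau}\big)\quad\text{for }\tau\ge-\delta,$$
$$q(\tau)=\ell_-\big(((\Theta\chi)_\delta)_{\delta-\tau}\big)\quad\text{for }\tau\le\delta .$$
By (A), $q$ has bounded holomorphic extensions to $\{\mathrm{Re}\,\tau>-\delta\}$ and to $\{\mathrm{Re}\,\tau<\delta\}$. They agree on $(-\delta,\delta)$, hence on the common strip. Thus $q$ is a bounded entire function, and it is constant. Since $\mathrm T\chi\in L^2$, it tends to zero along the real axis, so $q=0$.

As $\rho$ is arbitrary, $\alpha_{y_1}(\chi_\tau)=0$ for all such $\chi$ and all $\tau$. The functions $\chi_\tau$ span $\mathcal D$, by a partition of unity. Hence $Ga=0$, which is a contradiction. ∎

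## 4 Applications for Particular Classes of Filters

### 4.1 Smoothing Filters

**Corollary 1.** *Assume (I) or (II), and suppose that $\widehat G(k_0,\mathbf k)\to0$ as $|k_0|\to\infty$, for almost every $\mathbf k$. If $V\ne0$, then $s$ is not reflection positive, whatever $Q$ and $R$.*

*Proof.* Let $a\in\operatorname{supp}V$, and suppose that $Ga$ is supported in $\{t=c\}$. By (F), $e^{ick_0}\widehat G(k)a$ is a polynomial in $k_0$ for almost every $\mathbf k$. It tends to zero at infinity, so $Ga=0$. Both (I) and (II) exclude this. Hence condition (b) of Theorem 1 fails. ∎

The corollary applies to the following models, for every noise with jumps for which they are defined.

- **The fields of Albeverio, Gottschalk and Wu.** For (1), we have $\widehat G(k)=(|k|^2+m^2)^{-\alpha}$. This covers all $\alpha>0$ when $m>0$, and $0<\alpha<d/4$ when $m=0$.
- **Elliptic systems.** Let $\mathrm L$ be a square elliptic system of positive order with constant coefficients, such that $\widehat G=\widehat{\mathrm L}^{-1}$ is locally square-integrable. Then (I) holds, and no covariance of $\mathrm L$ is needed. The quaternionic Cauchy–Riemann operator on $\mathbb R^4$ is an example.
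- **Field strengths.** Let $d\ge3$, and let $s$ be the exterior derivative of the vector potential $(-\Delta)^{-1}w$. Then $\widehat G(k)a=i\,k\wedge a/|k|^2$. This matrix is never injective, but (II) holds with the natural action of $\theta$ on vectors and two-forms. Positivity thus fails even on the gauge-invariant observables, and even after a free Maxwell field is added.

### 4.2 Isotropic Scalar Fields

**Corollary 2.** *Let $M=N=1$, $R=1$, $G\ne0$ and $V\ne0$, and suppose that the law of $s$ is invariant under the orthogonal group. Then $s$ is reflection positive if and only if $Q(\varphi,\Theta\varphi)\ge0$ on $\mathcal D_+$ and $G$ is supported at a single point.*

*Proof.* By isotropy, reflection positivity holds with any of the $d$ coordinates as time. Theorem 1 then places the support of $G$ in $d$ mutually orthogonal hyperplanes. The converse is contained in Theorem 1. ∎

In this case, $G$ is a differential operator up to a translation, and the jump part of $s$ has independent values at every point. By (3), the Osterwalder–Schrader scalar product is that of the Gaussian part.

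### 4.3 Positivity of the Schwinger Functions

Reflection positivity is often formulated for the moments of $s$, called Schwinger functions. One then requires that $\mathbb E[F(s)F(\Theta s)]\ge0$ for every real polynomial $F$ in the variables $\langle s,\varphi\rangle$, $\varphi\in\mathcal D_+$. If these variables have exponential moments, polynomials are dense in $L^2$ and Theorem 1 applies as it stands. For the filters of Section 4.1, four moments are enough.

**Proposition 4.** *Let $s$ have a $\Theta$-invariant law, with $\int|a|^4V(da)<\infty$ and $Q(\varphi,\psi)=\int\mathrm T\varphi\cdot\Sigma\,\mathrm T\psi\,dy$ for a nonnegative symmetric matrix $\Sigma$. Suppose that $G$ has a separating principal symbol, and that $Ga_0$ is not supported in $\{t=0\}$ for some $a_0\in\operatorname{supp}V$. Then $\mathbb E[F(s)F(\Theta s)]<0$ for some such polynomial $F$ of degree two.*

*Proof.* Each $\mathrm T\varphi$ lies in $L^2\cap L^\infty$, so $\langle s,\varphi\rangle$ has four moments. Let $Y_\varphi=\langle s,\varphi\rangle-\mathbb E\langle s,\varphi\rangle$ and $F_\varphi=Y_\varphi^2-\mathbb EY_\varphi^2$. With $\Gamma=\Sigma+\int aa^{\mathsf T}V(da)$, the expansion of moments in cumulants gives
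$$[\varphi,\psi]:=\mathbb E[F_\varphi F_{\Theta\psi}]=\iint(a\cdot\mathrm T\varphi)^2(a\cdot\mathrm T\Theta\psi)^2\,V(da)\,dy+2\Big(\int\mathrm T\varphi\cdot\Gamma\,\mathrm T\Theta\psi\,dy\Big)^2 .$$
By invariance, this expression is symmetric in $\varphi$ and $\psi$. If the conclusion were false, we would have
$$[\varphi,\psi]^2\le[\varphi,\varphi]\,[\psi,\psi] \tag{10}$$
on $\mathcal D_+$, and likewise on $\Theta\mathcal D_+$. The two half-spaces play the same role, so we may assume that the support of $Ga_0$ meets $\{t<0\}$.

Choose $y_0\in\mathbb R^d_+$ and $\psi\in\mathcal D_+$ with $a_0\cdot\mathrm T\Theta\psi(y_0)\ne0$. Choose $b=\sigma(\xi)^*v$ with $a_0\cdot b\ne0$, and a real $\chi\in C_c^\infty(\mathbb R^d_+)$ with $\chi(y_0)\ne0$. Set
$$\varphi^\lambda=\mathrm{Re}\big(\lambda^{-r}\chi\,e^{i\lambda\xi\cdot x}v\big).$$
Lemma 3 applies to both $\varphi^\lambda$ and $\Theta\varphi^\lambda$. Up to errors that tend to zero in $L^2\cap L^\infty$, their images under $\mathrm T$ are uniformly bounded and supported in two fixed disjoint compact sets. Hence $[\varphi^\lambda,\varphi^\lambda]\to0$. On the other hand, the Riemann–Lebesgue lemma gives
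$$\liminf_{\lambda\to\infty}\,[\varphi^\lambda,\psi]\ \ge\ \tfrac12\iint\chi^2\,|a\cdot b|^2\,(a\cdot\mathrm T\Theta\psi)^2\,V(da)\,dy>0 .$$
This contradicts (10). ∎

Each of the three models of Section 4.1 has a separating principal symbol. By the proof of Corollary 1, none of their nonzero profiles is supported in $\{t=0\}$. In particular, the Schwinger functions of (1) violate reflection positivity for every non-Gaussian noise for which they exist.
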